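\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage[unicode,pdfborder={0 0 0}]{hyperref}

\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{teo}[prop]{Theorem}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{defi}[prop]{Definition}
\theoremstyle{definition}
\newtheorem{rmk}[prop]{Remark}

\newcommand{\IP}{\mathbb{P}}
\newcommand{\IC}{\mathbb{C}}
\newcommand{\IZ}{\mathbb{Z}}
\newcommand{\IQ}{\mathbb{Q}}
\newcommand{\IB}{\mathbb{B}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\LG}{\mathbb{LG}}
\DeclareMathOperator{\PU}{PU}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Sym}{Sym}

\begin{document}

\title[Cone structures from Lagrangian degeneracy loci]{Complex hyperbolic cone structures from Lagrangian degeneracy loci}
\author{Claude}
\date{Autonomous unpublished manuscript}

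\begin{abstract}
Works by Deligne, Mostow and Thurston endow moduli spaces of points on a line with complex hyperbolic metrics whose cone angles vary continuously. We construct families with the same property on quotients of Lagrangian Grassmannians: one with two parameters in dimension $5$, and one with one parameter in dimension $8$. They come from the periods of Lagrangian degeneracy loci in $(\IP^1)^3$.

We compute the cone angles, and we show that for special parameters the holonomy is an arithmetic lattice generated by complex reflections.
\end{abstract}

\maketitle

\section{Introduction}

A complete complex hyperbolic metric of finite volume is rigid in dimension at least two. Metrics with cone singularities along a divisor can sometimes be deformed. The classical example is the moduli space of weighted points on $\IP^1$, studied by Deligne and Mostow \cite{DM} and by Thurston \cite{Thu}: the cone angles move with the weights, and for special weights the holonomy is a lattice.

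\medskip

Couwenberg, Heckman and Looijenga \cite{CHL} extended this theory to other hyperplane arrangements, and there is a version for toric arrangements \cite{HL,Shen}. Families of this kind are scarce. They matter because the two published non-arithmetic commensurability classes in $\PU(3,1)$ were found in them \cite{DM,Der}.

Recently Engel \cite{Eng} described a $12$-dimensional ball quotient of a different origin. It is birational to a quotient of a Lagrangian Grassmannian, and it parametrizes Lagrangian degeneracy loci in $(\IP^1)^3$, which are analogues of the sextics of Eisenbud, Popescu, Walter and O'Grady \cite{EPW,OG}. His construction has no free parameter.

\medskip

This raises the following question: \emph{do Lagrangian degeneracy loci give complex hyperbolic structures whose cone angles vary continuously?}

\medskip

We give a positive answer. Fix $k\in\{1,2\}$ and set
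\[ W=(\IC^2)^{\oplus(3-k)}\oplus(\Sym^3\IC^2)^{\oplus k},\qquad G=(\IC^*)^{3-k}\times\SL_2^{\,k}.\]
We put $N=5$ if $k=1$ and $N=8$ if $k=2$. In Section \ref{sec:loci} we attach to a Lagrangian $L\subset W$ a polynomial $F_L(u,t)$ on $(\IP^1)^{3-k}\times(\IP^1)^k$. We also define $G$-invariant prime divisors $\Delta_\epsilon\subset\LG(W)$, indexed by $\epsilon\in\{0,\infty\}^{3-k}$, and we call $U$ the complement of their union.

Choose real numbers $\alpha_i\in(0,\frac12)$ for $1\le i\le 3-k$. Write $\alpha_i^0=\alpha_i$ and $\alpha_i^\infty=\frac12-\alpha_i$, and put
\begin{equation}\label{eq:form}
\Omega_L=F_L^{-1/2}\prod_i u_i^{\alpha_i-1}du_i\prod_j dt_j,\qquad
\theta_\epsilon=\sum_i\alpha_i^{\epsilon_i}+\frac k3-\frac12 .
\end{equation}
We assume throughout that every $\theta_\epsilon$ is positive. This is automatic for $k=2$, and it holds on a non-empty open set of parameters for $k=1$. In both cases $\theta_\epsilon<1$.

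\begin{teo}\label{main}
The quotient $U/G$ is an affine orbifold of dimension $N$. The periods of $\Omega_L$ define a complex hyperbolic structure on it, with cone angle $2\pi\theta_\epsilon$ along $\Delta_\epsilon$. Its holonomy group $\Gamma_\alpha\subset\PU(N,1)$ is generated by complex reflections with these angles.
\end{teo}

In dimension $8$, for example, there are two cone angles, $2\pi(\alpha+\frac16)$ and $2\pi(\frac23-\alpha)$.

\medskip

The main point is that the periods of $\Omega_L$ span a space of dimension exactly $N+1$. In Section \ref{sec:connection} we construct a flat bundle of that rank from a module over a Weyl algebra. As in the theory of Gelfand, Kapranov and Zelevinsky \cite{GKZ}, the rank is read off from a Cohen--Macaulay ring. In Section \ref{sec:periods} we embed this bundle in the cohomology of the complement of the degeneracy locus.

\medskip

Section \ref{sec:structure} contains the proof of Theorem \ref{main} and of the following application.

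\begin{teo}\label{lattice}
If every $\alpha_i$ is $\frac16$ or $\frac13$, then $\Gamma_\alpha$ is an arithmetic lattice defined over $\IQ(\sqrt{-3})$. For $N=8$ it is generated by reflections of orders $2$ and $3$, and for $N=5$ by reflections of orders $2$, $3$ and $6$.
\end{teo}

The existence of non-arithmetic lattices in $\PU(N,1)$ for $N\ge4$ is not settled here: we have found none in these families, see Remark \ref{picard}.

\subsection{Notations}

We denote by $\IB^N$ the complex hyperbolic ball. A \emph{complex reflection} is a semisimple linear map with exactly one eigenvalue different from $1$, counted with multiplicity. The corresponding eigenline is its \emph{root line}.

A \emph{complex hyperbolic structure} on $U/G$ is a multivalued holomorphic submersion $U\to\IB^N$, with monodromy in $\PU(N,1)$, whose fibers are locally the $G$-orbits. It has \emph{cone angle} $2\pi\theta$ along a divisor $\{s=0\}\subset\LG(W)$ if, near a general point of the divisor and up to an isometry of $\IB^N$, it has the form
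\[ (g_1,\dots,g_{N-1},s^\theta g_N).\]
Here the $g_i$ are holomorphic, $g_N$ does not vanish, and $(g_1,\dots,g_{N-1})$ restricts to a submersion $\{s=0\}\to\IB^{N-1}$.

For a symmetric matrix $\tau$ we write $Q_\tau(x)=\frac12\,x\cdot\tau x$.

\section{Lagrangian degeneracy loci in $(\IP^1)^3$}\label{sec:loci}

\subsection{The two blocks}

We give $\IC^{2n}=\{(x,\xi)\}$ the symplectic form $\langle(x,\xi),(x',\xi')\rangle=\xi\cdot x'-x\cdot\xi'$. The Lagrangians
\[ L_\tau=\{\xi=-\tau x\},\qquad \tau\text{ symmetric},\]
form an affine chart of the Lagrangian Grassmannian. The tangent vector to an arc $L_s$ is the quadratic form on $L_0$ given by $\dot L(w_0)=\langle w_0,\dot w_0\rangle$, for any arc $w_s\in L_s$. In the chart it is $2Q_{\dot\tau}$.

Each of the three summands of $W$ carries a family of Lagrangians $K_z$, $z\in\IP^1$, with $K_z=L_{\kappa(z)}$ for $z\ne\infty$, and a Lagrangian cone.

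\begin{itemize}
\item For a \emph{toric block} $\IC^2$ we take $\kappa(u)=u$. The cone is $K_0\cup K_\infty=\{x\xi=0\}$. It is preserved by $\IC^*\subset\SL_2$.
\item For a \emph{cubic block} $\Sym^3\IC^2$ we use coordinates $(x,y,\xi,\eta)$ in which the twisted cubic is $(1,-t,t^3/6,t^2/2)$. The cone is the affine cone over this curve. Its tangent plane at $t$ is $K_t$, with
\[ \kappa(t)=\begin{pmatrix}t^3/3&t^2/2\\ t^2/2&t\end{pmatrix},\qquad 2Q_{\dot\kappa(t)}=(tx+y)^2 .\]
\end{itemize}

From now on $n=3+k$, so $\dim W=2n$, and $Y=(\IP^1)^3$. For $z=(u,t)\in Y$ we denote by $K_z\subset W$ the sum of the three Lagrangians, and by $\kappa(z)$ the corresponding block diagonal matrix. The map $z\mapsto K_z$ is $G$-equivariant.

\begin{defi}
For $L\in\LG(W)$, let $F_L$ be the determinant of $K_z\to W/L$. Its zero locus is $\{z\mid L\cap K_z\ne0\}$. We call $D_L\subset Y$ the union of this locus and of the \emph{boundary} divisors $\{u_i=0\}$, $\{u_i=\infty\}$.
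\end{defi}

In the chart we normalize $F_{L_\tau}=\det(\tau-\kappa(z))$. This has degree $1$ in each $u_i$ and degree $4$ in each $t_j$. Hence $\Omega_L$ has neither zeros nor poles on $Y-D_L$. For general $L$ its exponents are $-\frac12$ along $\{F_L=0\}$ and $\alpha_i^{e}-1$ along $\{u_i=e\}$, for $e\in\{0,\infty\}$. We regard $\Omega_L$ as a form with values in a unitary local system $\cL$ of rank one on $Y-D_L$.

Up to constant factors, $G$ preserves the family of forms $\Omega_L$. So does a symplectic map exchanging the two axes of a toric block, provided that $\alpha_i^0$ and $\alpha_i^\infty$ are exchanged too.

By Kleiman's transversality theorem \cite{Kle}, the following holds for general $L$.
\begin{equation}\label{eq:generic}
\parbox{0.82\textwidth}{The surface $\{F_L=0\}$ is transverse to all the strata of the boundary. Its singular points are ordinary double points, at which $\dim(L\cap K_z)=2$.}
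\end{equation}

\subsection{The discriminant}

Let $Z\subset W$ be the product of the three Lagrangian cones. Its irreducible components $Z_\epsilon$, $\epsilon\in\{0,\infty\}^{3-k}$, are obtained by choosing an axis in each toric block.

\begin{defi}
We set $\Delta_\epsilon=\{L\in\LG(W)\mid L\cap Z_\epsilon\ne0\}$ and $U=\LG(W)-\bigcup_\epsilon\Delta_\epsilon$. We denote by $U_0$ the intersection of $U$ with the chart.
\end{defi}

\begin{lemma}\label{general}
Each $\Delta_\epsilon$ is a prime divisor meeting the chart. For general $L\in\Delta_\epsilon$ there is a vector $w\in Z_\epsilon$, non-zero in every block, such that
\[ L\cap Z=L\cap T_wZ=\IC w,\qquad T_L\Delta_\epsilon=\{\dot L\mid \dot L(w)=0\}.\]
\end{lemma}
\begin{proof}
The Lagrangians containing a vector $w\neq0$ are parametrized by $\LG(w^\perp/w)$. So the pairs $([w],L)$ with $w\in Z_\epsilon\cap L$ form an irreducible variety of dimension $n-1+\binom n2=\dim\LG(W)-1$.

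Fix a general $w\in Z_\epsilon$. Every component of $Z$ spans the cubic blocks, so none lies in $w^\perp$. The image of $Z\cap w^\perp$ in $w^\perp/w$ is then a cone of dimension at most $n-1$, and so is $T_wZ/w$. A general Lagrangian of $w^\perp/w$ meets these two cones only at $0$. This proves the first two equalities, and it shows that $\Delta_\epsilon$ is a prime divisor. It meets the chart because the $x$-part of $w$ is non-zero.

Along an arc in $\Delta_\epsilon$ we have $w_s\in Z\cap L_s$. Then $\dot L(w)=\langle w,\dot w\rangle=0$, since $T_wZ$ is Lagrangian and contains $w$. This determines the tangent hyperplane.
\end{proof}

\begin{lemma}\label{chart}
We have $U=G\cdot U_0$.
\end{lemma}
\begin{proof}
The chart consists of the Lagrangians transverse to $K_{(\infty,\infty,\infty)}$. So it is enough to see that, for $L\in U$, the restriction of $F_L$ to $\{u_i=\infty\text{ for all }i\}$ is not identically zero.

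Otherwise there is a non-zero holomorphic section $w(t)\in L\cap K_{(\infty,t)}$ on some open set. Since $L$ is Lagrangian,
\[ 0=\langle w,\partial_{t_j}w\rangle=(t_jx_j+y_j)^2\]
for every $j$. Thus each cubic component of $w$ lies on the cubic cone. Hence $w\in Z\cap L$, a contradiction.
\end{proof}

\subsection{An Artinian ring}

The two cones are Cohen--Macaulay, with Hilbert series $\frac{1+q}{1-q}$ and $\frac{1+2q}{(1-q)^2}$. Their ideals are generated by one and by three quadrics. Therefore $\IC[Z]$ is Cohen--Macaulay of dimension $n$, with Hilbert series $h(q)/(1-q)^n$, where
\[ h(q)=\begin{cases}1+4q+5q^2+2q^3&\text{if }k=1,\\ 1+5q+8q^2+4q^3&\text{if }k=2.\end{cases}\]
The Hamiltonians of $G$ vanish on the invariant Lagrangian cone $Z$. By a dimension count they are exactly the quadrics containing $Z$.

We denote by $R(L)$ the quotient of $\IC[Z]$ by the $n$ linear equations of $L$.

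\begin{lemma}\label{artin}
For $L\in U$, these equations form a regular sequence and $R(L)$ has Hilbert series $h(q)$. The kernel of the surjection $T_L\LG(W)=\Sym^2L^\vee\to R(L)_2$ is the tangent space to the orbit of $L$. The stabilizer of $L$ in $G$ is finite.
\end{lemma}
\begin{proof}
Since $L\cap Z=0$, the equations are a system of parameters, hence a regular sequence. The kernel consists of the restrictions to $L$ of the Hamiltonians of $G$, which are the tangent vectors to the orbit. Its dimension is $\binom{n+1}2-N=3+2k=\dim G$.
\end{proof}

In particular $R(L)_4=0$ on $U$. We also need to know how this fails along $\Delta_\epsilon$.

\begin{lemma}\label{R4}
Let $L_s$ be an arc transverse to $\Delta_\epsilon$ at a general point $L_0$. Put $\cO=\IC\{s\}$, and let $\mathcal R$ be the quotient of $\cO\otimes\IC[Z]$ by the equations of $L_s$. Then $\mathcal R_4\cong\cO/(s)$, through evaluation at the vector $w$ of Lemma \ref{general}.
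\end{lemma}
\begin{proof}
Choose a general basis $\ell_1,\dots,\ell_n$ of the equations. By Lemma \ref{general}, the first $n-1$ of them cut out on $\IP(Z)$ a scheme $C$, finite and flat over $\cO$, whose central fiber is reduced at $[w]$. The component of $C$ through $[w]$ is thus a section $[w_s]$.

Let $B=\cO\otimes\IC[Z]/(\ell_1,\dots,\ell_{n-1})$. Its fibers are Cohen--Macaulay of dimension one, with Hilbert series $h(q)/(1-q)$. As $\deg h=3$, we get $B_m=H^0(C,\cO_C(m))$ for $m\ge3$. The form $\ell_n$ is invertible on the other components of $C$, so
\[ \mathcal R_4=B_4/\ell_nB_3\cong\cO/(\ell_n(w_s)).\]
If $s^2$ divided $\ell_n(w_s)$, then $w_s$ would lie in $L_s$ modulo $s^2$. This would give $\dot L(w)=\langle w,\dot w\rangle=0$, contrary to transversality.
\end{proof}

\section{A flat bundle of rank $N+1$}\label{sec:connection}

\subsection{Quantizing the cone}

Let $\cW$ be the Weyl algebra in $n$ variables, filtered by the total degree in the variables and the derivatives. Its associated graded ring is $\IC[W]$. We attach to a toric block the operator $P_0=\frac12x\partial_x+\alpha_i$, and to a cubic block the operators
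\[ P_1=x\partial_y-\tfrac12y^2,\qquad P_2=\tfrac32x\partial_x+\tfrac12y\partial_y+1,\qquad P_3=-2\partial_y^2-3y\partial_x .\]
Their symbols generate the ideal of $Z$. With $E=\exp(-Q_{\kappa(z)})$, direct differentiation gives
\begin{equation}\label{eq:exact}
\begin{gathered}
u^{\alpha_i-1}P_0E=\partial_u(u^{\alpha_i}E),\\
P_1E=\partial_tE,\qquad P_2E=\partial_t(tE),\qquad P_3E=\partial_t(t^2E).
\end{gathered}
\end{equation}
We call $M$ the quotient of $\cW$ by the left ideal generated by the operators of the three blocks.

\begin{lemma}\label{gr}
The associated graded module of $M$ is $\IC[Z]$.
\end{lemma}
\begin{proof}
The module $M$ is the tensor product of the modules of the blocks, so we treat one block. For a toric block the ideal is principal, and the claim is clear.

For a cubic block, the function $x^{-2/3}\exp(y^3/6x)$ is killed by $P_1,P_2,P_3$, so the module is non-zero. (Functions of this type are studied in \cite{EKP}.) Its associated graded module has dimension at least $2$ by Bernstein's inequality. It is a quotient of the coordinate ring of the cubic cone, which is a domain of dimension $2$. Hence the two coincide.
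\end{proof}

\subsection{The connection}

On the chart, the operators $D_i=\partial_i+(\tau x)_i$ commute with each other and with $\nabla=d+Q_{d\tau}$. The operators $P_m$ have even degree and the $D_i$ have odd degree, so the following definition makes sense.

\begin{defi}
We denote by $(\cH,\nabla)$ the even part of $(\cO_{U_0}\otimes M)/\sum_iD_i(\cO_{U_0}\otimes M)$, with the induced flat connection.
\end{defi}

\begin{prop}\label{bundle}
The sheaf $\cH$ is locally free of rank $N+1$. The section $1$ vanishes nowhere. The map $v\mapsto\nabla_v1$ from $T_{U_0}$ to $\cH/\cO\cdot1$ is surjective, and its kernel is the tangent bundle to the $G$-orbits.
\end{prop}
\begin{proof}
The symbols of the $D_i$ are the equations of $L_\tau$. By Lemmas \ref{artin} and \ref{gr}, the associated graded of the Koszul complex of the $D_i$ on $M$ is a resolution of $R(L_\tau)$. So the associated graded of $M/\sum D_iM$ is $R(L_\tau)$. Its even part is $R_0\oplus R_2$, of dimension $1+N$. Finally $\nabla_v1=Q_v$, and Lemma \ref{artin} gives the last statement.
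\end{proof}

In a flat trivialization, the line spanned by $1$ therefore defines a multivalued submersion
\begin{equation}\label{eq:dev}
\operatorname{dev}\colon U_0\longrightarrow\IP^N,
\end{equation}
whose fibers are locally the $G$-orbits.

\begin{lemma}\label{notrivial}
Let $\mathcal K$ be a flat subbundle or a flat quotient of $\cH$. If the meridians of all the $\Delta_\epsilon$ act trivially on $\mathcal K$, then $\mathcal K=0$.
\end{lemma}
\begin{proof}
The chart is an affine space, so the meridians generate $\pi_1(U_0)$ and $\mathcal K$ has trivial monodromy.

Let $x_1$ be the variable of the first toric block. Rescaling it defines an action of $\IC^*$ on $U_0$, whose generator $v$ satisfies $Q_v=x_1(\tau x)_1$. In $\cH$ we have
\[ \nabla_v1=(\tau x)_1x_1=-\partial_1x_1=2\alpha_1-1 .\]
So for every flat linear form $\Phi$ on $\cH$, the function $\Phi(1)$ is homogeneous of degree $2\alpha_1-1$. This function determines $\Phi$, by Proposition \ref{bundle}. Thus an orbit of the unit circle acts on the flat linear forms by the scalar $e^{4\pi i\alpha_1}\ne1$, which forces $\mathcal K=0$.
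\end{proof}

\begin{lemma}\label{residue}
Let $L_{\tau(s)}$ be an arc as in Lemma \ref{R4}. Over the punctured arc, let $\Lambda\subset\cH$ be the $\cO$-lattice generated by $1$ and the quadratic forms in $x$. Then $\nabla$ has a logarithmic pole on $\Lambda$. Its residue has rank at most one, and it kills $1$ and every $Q_v$ with $v$ tangent to $\Delta_\epsilon$.
\end{lemma}
\begin{proof}
Let $\Lambda'$ be generated by the even polynomials of degree at most $4$. Then $\Lambda'/\Lambda$ is a quotient of $\mathcal R_4\cong\cO/(s)$, and $\nabla_{\partial_s}\Lambda\subset\Lambda'$. Hence $s\nabla_{\partial_s}$ preserves $\Lambda$.

The residue vanishes on the kernel of the $\cO$-linear map $\Lambda\to\Lambda'/\Lambda$ induced by $\nabla_{\partial_s}$. This kernel has colength at most one and contains $1$. The image of $Q_v$ is the class of $Q_{\dot\tau}Q_v$, which is zero when $Q_v(w)=0$. We conclude by Lemma \ref{general}.
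\end{proof}

\section{Periods}\label{sec:periods}

We fix a dense Zariski open set $U'\subset U_0$ over which \eqref{eq:generic} holds and the pairs $(Y,D_L)$ are topologically locally trivial. The groups $H^3(Y-D_L,\cL)$ form a flat bundle $\mathcal E$ on $U'$.

\begin{prop}\label{Pi}
There is a flat morphism $\Pi\colon\cH|_{U'}\to\mathcal E$ sending $1$ to $[\Omega_L]$.
\end{prop}
\begin{proof}
Let $S$ be an invertible symmetric matrix. The quotient of $\IC[x]$ by $\sum_i(\partial_i+(Sx)_i)\IC[x]$ is a line spanned by $1$. Let $I_S$ be the linear form on it with $I_S(1)=(\det S)^{-1/2}$; it is a formal Gaussian integral. For a fixed polynomial $p$ we have
\begin{equation}\label{eq:gauss}
dI_S(p)=I_S(Q_{dS}\,p).
\end{equation}
Indeed, the difference of the two sides factors through the same quotient. It vanishes at $p=1$ because $I_S(x_ix_j)=-(S^{-1})_{ij}I_S(1)$.

For an even element $P\in\cW$, set
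\[ \Pi(P)=I_{\tau-\kappa(z)}\big(E^{-1}P(E)\big)\prod_iu_i^{\alpha_i-1}du_i\prod_jdt_j .\]
Then $\Pi(1)=\Omega_L$, and $\Pi$ kills the even elements of $\sum D_i\cW$. By \eqref{eq:gauss}, $\Pi$ transforms $\nabla$ into differentiation with respect to $\tau$. Modulo $\sum D_i\cW$, every even $P$ is an even polynomial in $x$. So $\Pi(P)$ is a combination of $\tau$-derivatives of $\Omega_L$, and in particular it is regular on $Y-D_L$.

Finally, \eqref{eq:exact} and \eqref{eq:gauss} give
\[ \Pi(PP_m)=d\big(\iota_{v_m}\Pi(P)\big),\qquad (v_0,v_1,v_2,v_3)=(u\partial_u,\ \partial_t,\ t\partial_t,\ t^2\partial_t).\]
These vector fields are regular on $Y$. Hence $\Pi$ descends to $\cH$ after passing to cohomology.
\end{proof}

We now study the periods near the discriminant. We give weight $1$ to the variables $u_i$ and weight $\frac13$ to the variables $t_j$, and we put
\[ \varphi_0=\sum_iu_i+\frac13\sum_jt_j^3 .\]

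\begin{lemma}\label{localform}
Let $L_s$ be an arc transverse to $\Delta_\epsilon$ at a general point. Let $z_0\in Y$ be the unique point with $w\in K_{z_0}$. Then $L_0$ satisfies \eqref{eq:generic} away from $z_0$.

Near $z_0$, in suitable coordinates $(u,t)$ and after rescaling $s$, the function $F_{L_s}$ is a unit times $s-\varphi(u,t)$, where $\varphi-\varphi_0$ has only terms of weight greater than $1$. In these coordinates the boundary is $\{\prod u_i=0\}$, and $\Omega_{L_s}$ has exponent $\alpha_i^{\epsilon_i}-1$ along $\{u_i=0\}$.
\end{lemma}
\begin{proof}
For $z\ne z_0$, the image of $K_z\cap w^\perp$ in $w^\perp/w$ is a Lagrangian depending regularly on $z$. Its degeneracy loci with respect to $L_0/w$ are those of $K_z$ with respect to $L_0$. Kleiman's theorem in $\LG(w^\perp/w)$ gives the first statement.

For the second, we use $G$ and the exchanges of axes to reduce to $\epsilon=(0,\dots,0)$, $z_0=0$ and $w=(e,0)$. Here $e$ has entry $1$ in each toric block and $(1,0)$ in each cubic block. Then $L_s=L_{\tau(s)}$ with $\ker\tau(0)=\IC e$, and we may assume $e\cdot\dot\tau(0)e=1$.

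Put $S=\tau(s)-\kappa(z)$, and give $s$ weight $1$. We have
\[ e\cdot Se=s-\varphi_0+O(s^2),\]
and the entries of $Se$ lie in the ideal generated by $s$, the $u_i$ and the $t_j^2$. By taking a Schur complement, $\det S$ is a unit times the sum of $e\cdot Se$ and of an expression quadratic in the entries of $Se$. That expression has weight at least $\frac43$. It remains to solve for $s$.
\end{proof}

\begin{cor}\label{reflection}
On a general arc as above, $\Omega_{L_s}$ has a period of the form $s^{\theta_\epsilon}(c+o(1))$ with $c\ne0$. The residue in Lemma \ref{residue} has an eigenvalue which is not an integer. A meridian of $\Delta_\epsilon$ acts on the flat linear forms on $\cH$ as a complex reflection with eigenvalue $e^{2\pi i\theta_\epsilon}$.
\end{cor}
\begin{proof}
Substitute $s=\sigma^3$, $u=\sigma^3u'$ and $t=\sigma t'$. By Lemma \ref{localform}, $\sigma^{-3\theta_\epsilon}\Omega_{L_s}$ converges to a non-zero multiple of the form $\Omega_0$ of Lemma \ref{model}. The convergence is uniform on compact subsets of the domain of $\Omega_0$. The compact cycle given by that lemma provides the period.

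By Proposition \ref{Pi}, this period is $\Phi(1)$ for a flat linear form $\Phi$. Since $\theta_\epsilon\notin\IZ$, the residue has a non-integral eigenvalue. As its rank is at most one, it is semisimple and its other eigenvalues are $0$. There is no resonance, and the description of the monodromy follows.
\end{proof}

\begin{prop}\label{injective}
The morphism $\Pi$ is injective. The fibers of $\cH$ are spanned by the root lines of the meridians.
\end{prop}
\begin{proof}
The kernel of $\Pi$ extends to a flat subbundle $\mathcal K\subset\cH$ over $U_0$, because $\pi_1(U')\to\pi_1(U_0)$ is surjective. Suppose that $\mathcal K$ contains the root line of a meridian. That meridian then acts trivially on $\cH/\mathcal K$, hence on all the periods of $\Omega_L$, which contradicts Corollary \ref{reflection}. So all the meridians act trivially on $\mathcal K$, and $\mathcal K=0$ by Lemma \ref{notrivial}.

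The same lemma applies to the quotient of $\cH$ by the span of the root lines.
\end{proof}

\section{The cone structures and their holonomy}\label{sec:structure}

\subsection{The Hermitian form}

We use the Hodge theory of unitary local systems \cite{Tim} in the following form. Let $X$ be a smooth projective threefold and $D$ a simple normal crossing divisor. Let $\cL$ be a unitary local system of rank one on $X-D$, with non-trivial monodromy around every component of $D$.

Then $H^3(X-D,\cL)=H^3_c(X-D,\cL)$ is a pure complex Hodge structure of weight $3$, and $F^3$ is the space of square integrable holomorphic $3$-forms. Suitably normalized, the Hermitian intersection form is the $L^2$-norm on $F^3$. It is negative definite on the orthogonal complement of $F^3$ in the primitive part of $F^2$. In families this form is flat, and Griffiths transversality holds.

\begin{prop}\label{hermitian}
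The bundle $\cH$ carries a flat Hermitian form $\psi$ of signature $(1,N)$. The function $\psi(1,1)$ is positive on $U_0$, and it is bounded away from zero near a general point of each $\Delta_\epsilon$.
\end{prop}
\begin{proof}
For $L\in U'$, let $X\to Y$ be the blow-up of the double points, and let $D$ be the strict transform of $D_L$. The system $\cL$ has trivial monodromy around the exceptional planes, so it extends to $X-D$.

Each exceptional plane meets $X-D$ in the complement of a smooth conic. This complement has finite fundamental group, so its first cohomology with coefficients in $\cL$ vanishes. By the Gysin sequence, $H^3(X-D,\cL)$ injects into $H^3(Y-D_L,\cL)$.

All the exponents of $\Omega_L$ lie in $(-1,0)$, and its pullback vanishes along the exceptional planes. Hence $\Omega_L$ is square integrable. If $g\Omega_L$ is holomorphic and square integrable, the same exponents force $g$ to extend holomorphically to $Y$, so $g$ is constant. Thus $F^3=\IC\,\Omega_L$.

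By Propositions \ref{bundle} and \ref{injective}, $\cH$ is identified with the span of $[\Omega_L]$ and of its first derivatives. This span contains $F^3$ and lies in the primitive part of $F^2$. The intersection form therefore restricts to a flat form $\psi$ of signature $(1,N)$, and
\[ \psi(1,1)=\int_Y|\Omega_L|^2\quad\text{on }U'.\]
Being flat, $\psi$ extends to $U_0$. At any point $\tau$ of the chart, Fatou's lemma bounds the lower limit of this integral from below by $\int_Y|\Omega_{L_\tau}|^2\in(0,+\infty]$. This proves the last statement.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The open set $U$ is the complement of an ample divisor, so it is affine. By Lemma \ref{artin} all the stabilizers are finite, so all the orbits in $U$ are closed. Hence $U/G$ is an affine orbifold of dimension $N$.

By Proposition \ref{hermitian}, the submersion \eqref{eq:dev} takes values in the ball of $\psi$-positive lines, and its monodromy preserves $\psi$. By Proposition \ref{injective}, its homogeneous coordinates are the periods of $\Omega_L$. The periods are $G$-equivariant up to a common factor, so the structure extends to $U$ by Lemma \ref{chart}. Its holonomy is generated by the meridians, which are complex reflections by Corollary \ref{reflection}.

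It remains to compute the cone angle. Let $s$ be an equation of $\Delta_\epsilon$ near a general point. Choose a basis $\Phi_0,\dots,\Phi_N$ of flat linear forms which diagonalizes the meridian, the first $N$ being invariant, and put $f_i=\Phi_i(1)$. By Lemma \ref{residue} and Corollary \ref{reflection}, the functions $f_0,\dots,f_{N-1}$ extend holomorphically across $\Delta_\epsilon$. The period found in that corollary is a combination of the $f_i$. Since $\theta_\epsilon\notin\IZ$, it follows that $f_N=s^{\theta_\epsilon}g$ with $g$ a unit.

The two eigenspaces of the meridian are orthogonal, so
\[ \psi(1,1)=\psi'(f_0,\dots,f_{N-1})+c\,|f_N|^2\]
for a Hermitian form $\psi'$ and a real number $c$. As $\theta_\epsilon>0$, Proposition \ref{hermitian} shows that $\psi'(f_0,\dots,f_{N-1})>0$ along $\Delta_\epsilon$. Thus $c<0$, and $(f_0:\dots:f_{N-1})$ maps $\Delta_\epsilon$ locally to $\IB^{N-1}$.

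At $s=0$, the forms $\Phi_0,\dots,\Phi_{N-1}$ restrict to a basis of the dual of the kernel of the residue. By Lemma \ref{residue}, this kernel contains $1$ and the $\nabla_v1$ with $v$ tangent to $\Delta_\epsilon$. These elements span a subspace of codimension at most one in $\Lambda/s\Lambda$, so they span the kernel. Hence the map to $\IB^{N-1}$ is a submersion, as required.
\end{proof}

\subsection{Lattices}

\begin{proof}[Proof of Theorem \ref{lattice}]
Let $\zeta$ be a primitive cube root of unity. The monodromy of $\cL$ takes values in the sixth roots of unity. So the monodromy of $\mathcal E$ preserves a $\IZ[\zeta]$-lattice. We show that the subbundle $\cH\subset\mathcal E$ is defined over $\IQ(\zeta)$.

Consider a meridian of $\Delta_\epsilon$. By Lemma \ref{localform}, its vanishing cycles are supported at $z_0$. The function $\varphi$ is semi-quasihomogeneous on every stratum of the boundary. So the local monodromy at $z_0$ is that of the model $\varphi_0$.

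By Lemma \ref{model}, the eigenvalues of the model on homology are $e^{2\pi i(\theta_\epsilon+m/3)}$, with multiplicity $\binom km$, for $0\le m\le k$. Since $k\le2$, the eigenvalue $e^{2\pi i\theta_\epsilon}\neq1$ occurs only once. The root line of the meridian in $\cH$ is therefore a full eigenspace in $\mathcal E$, for an eigenvalue in $\IQ(\zeta)$. So every root line is defined over $\IQ(\zeta)$, and by Proposition \ref{injective} so is $\cH$.

The form $\psi$ is a multiple of an intersection form with values in $\IQ(\zeta)$. Hence $\Gamma_\alpha$ lies in the projective unitary group $\Gamma$ of a Hermitian $\IZ[\zeta]$-lattice of signature $(1,N)$, which is an arithmetic lattice.

Choose a neat subgroup $\Gamma'\subset\Gamma$ of finite index. The period map from the corresponding finite cover of $U'$ to $\Gamma'\backslash\IB^N$ is algebraic, by Borel's theorem \cite{Bor}. It is dominant because it is a submersion. The image of the fundamental group under a dominant morphism of smooth varieties has finite index, so $\Gamma_\alpha$ has finite index in $\Gamma$.

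Finally, the numbers $\theta_\epsilon$ are $\frac12,\frac13$ for $k=2$, and $\frac12,\frac13,\frac13,\frac16$ for $k=1$.
\end{proof}

\begin{rmk}\label{picard}
The classical way to look for lattices in such a family is to ask that every $\theta_\epsilon$ be the inverse of an integer. For $k=2$ the two numbers add up to $\frac56$, which forces $\{\frac12,\frac13\}$. For $k=1$ they form two pairs with sum $\frac23$, so each pair is $\{\frac13,\frac13\}$ or $\{\frac12,\frac16\}$. Only reflections of order dividing $6$ are obtained in this way.
\end{rmk}

\begin{rmk}
For $k=3$ there is no toric block and no parameter. The surfaces $\{F_L=0\}$ are then those of \cite{Eng}. The coefficient of $q^2$ in $(1+2q)^3$ is $12$, and \eqref{eq:form} gives $\theta=\frac12$. This agrees with the dimension and with the reflections of order two found there.
\end{rmk}

\appendix

\section{The local model}

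We prove here the facts about $\varphi_0$ used above, with the cycles introduced by Pham \cite{Pham}. Fix $\beta_i\in(0,1)$ for $1\le i\le 3-k$; in the applications $\beta_i=\alpha_i^{\epsilon_i}$. Put $\theta=\sum\beta_i+\frac k3-\frac12$.

For $s\ne0$, let $V_s\subset\IC^3$ be the complement of the normal crossing divisor $\{(s-\varphi_0)\prod u_i=0\}$. We consider homology on $V_s$ twisted by $(s-\varphi_0)^{-1/2}\prod u_i^{\beta_i}$.

\begin{lemma}\label{model}
The form
\[ \Omega_0=(1-\varphi_0)^{-1/2}\prod_iu_i^{\beta_i-1}du_i\prod_jdt_j\]
has a non-zero period on a compact twisted cycle of $V_1$. The twisted homology of $V_s$ has dimension $2^k$ and is concentrated in degree $3$. Its monodromy around $s=0$ has eigenvalues $e^{2\pi i(\theta+m/3)}$, with multiplicity $\binom km$, for $0\le m\le k$.
\end{lemma}
\begin{proof}
For $e\in\{0,1\}^k$, consider the chain
\[ c_e=\{u_i>0,\quad t_j\in\zeta^{e_j}\mathbb R_{\ge0},\quad \varphi_0<1\},\]
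with the positive branch of the twisting function. In $\sum_e(-1)^{|e|}c_e$ the faces $t_j=0$ cancel, so this sum is a bounded, locally finite cycle of $V_1$. The integral of $\Omega_0$ over it is $(1-\zeta)^k\int_{c_0}\Omega_0$, and the last integral is finite and positive. The local monodromy around every component of the divisor is non-trivial. So the cycle is homologous to a compact one, with the same period.

For the other statements, we decompose the homology under the group $\mu_3^k$ acting on the $t_j$, and use the coordinates $v_j=t_j^3/3$ on the quotient.

If a character is trivial on the $j$-th factor, then $v_j$ ranges over all of $\IC$. We may replace this coordinate by $s-\varphi_0\in\IC^*$, which has monodromy $-1$. The corresponding summand is zero.

For each of the remaining $2^k$ characters, we get a non-trivial local system of rank one on the complement of four hyperplanes in general position in $\IC^3$. Its homology is a line in degree $3$, by \cite{Hat}. The exponents of the $v_j$ are $(1+e_j)/3$ with $e\in\{0,1\}^k$. By homogeneity in $(s,u,v)$, the monodromy on this line is $e^{2\pi i(\theta+|e|/3)}$.
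\end{proof}

\end{document}
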